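\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the realisation number formulas for rigid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{realisation number} of a rigid graph counts, up to isometry, the placements of its vertices in $\C^2$ that have the edge lengths of a given generic placement. Dewar, Grasegger, Schicho, Tewari and Warren reduced its computation to the minimally rigid case by means of two formulas: their own, for graphs that are not redundantly rigid, and one of Jackson and Owen, for graphs with a 2-cut. We give short proofs of both, with elementary field theory in place of algebraic geometry. The main tool is a rule for exchanging one rigid subgraph for another, which comes from letting automorphisms of $\C$ permute the realisations.
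\end{abstract}

\section{Introduction}

A graph is \emph{rigid} if the edge lengths of a generic placement of its vertices in the plane determine that placement up to isometry and finitely many choices. If complex coordinates are allowed, the number of choices is an invariant of the graph $G$, called its \emph{realisation number} $c_2(G)$. Reflections count as isometries, so a triangle has realisation number~$1$.

A rigid graph is \emph{minimally rigid} if deleting any edge destroys rigidity, \emph{redundantly rigid} if no single deletion does, and \emph{globally rigid} if its realisation number is $1$. Capco et al.~\cite{CGGKLS} found a combinatorial algorithm for $c_2$ on minimally rigid graphs. Jackson and Jord\'an \cite{JJ}, building on work of Connelly \cite{Con}, proved that every 3-connected redundantly rigid graph is globally rigid; see \cite[Theorem~1]{GT} for the passage from real to complex coordinates. Two kinds of graph remain. Jackson and Owen \cite[Theorem~6.6]{JO} gave a reduction formula for those that are not 3-connected, and Dewar, Grasegger, Schicho, Tewari and Warren \cite{DGSTW} gave one for those that are not redundantly rigid. The purpose of this paper is to prove both formulas by a short and direct argument.

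\subsection{Defining realisation numbers}

For $x,y\in\C^2$ put $x\cdot y=x_1y_1+x_2y_2$. A \emph{realisation} of a graph $G$ is a map $q\colon V(G)\to\C^2$, $i\mapsto q_i$. It is \emph{generic} if its coordinates are algebraically independent over $\Q$. We write $q_{ij}=q_i-q_j$ and collect the squared edge lengths in the vector
\[
  f_G(q)=(q_{ij}\cdot q_{ij})_{\{i,j\}\in E(G)}.
\]
An \emph{isometry} is a map $x\mapsto Ax+b$ of $\C^2$ with $A^TA=I$. Two realisations are \emph{congruent} if an isometry takes one to the other. For generic $p$, we define
\[
  C(G,p)=\{q : f_G(q)=f_G(p)\}/\text{congruence},
  \qquad c_2(G)=|C(G,p)|.
\]
This number does not depend on $p$ (see Section~\ref{sec:fields}), and it is finite exactly when $G$ is rigid.

\subsection{Statement of result}

The following is the main theorem of \cite{DGSTW}.

\begin{theorem}\label{thm:main}
A rigid graph $G$ that is not globally rigid falls under at least one of the following cases.
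\begin{enumerate}[label=(\roman*)]
\item\label{it:one} $G$ is not redundantly rigid. Choose any edge $e$ for which $G-e$ is not rigid. Write $G_1,\dots,G_m$ for the maximal rigid subgraphs of $G-e$, and choose a minimally rigid spanning subgraph $H_i$ of each $G_i$. Then $H=H_1\cup\dots\cup H_m\cup\{e\}$ is minimally rigid, and
\[
  c_2(G)=c_2(H)\prod_{i=1}^m\frac{c_2(G_i)}{c_2(H_i)}.
\]
\item\label{it:two} $G$ is not 3-connected. Write $G=K\cup L$, where $K$ and $L$ are induced subgraphs on at least three vertices each and $V(K)\cap V(L)$ is a pair $s=\{u,v\}$. Then
\[
  c_2(G)=
  \begin{cases}
    2c_2(K)\,c_2(L+s) & \text{if $s\notin E(G)$, $K$ is rigid and $L$ is not},\\
    2c_2(K+s)\,c_2(L+s) & \text{if $s\in E(G)$, or $K$ and $L$ are both rigid}.
  \end{cases}
\]
\end{enumerate}
\end{theorem}

The size condition in \ref{it:two} says that $\{u,v\}$ is a cut. It is implicit in \cite{DGSTW}, and it is needed: if $L$ were the single edge $s$, the formula would read $c_2(G)=2c_2(G)$. The assertion that one of the two cases occurs is the Jackson--Jord\'an theorem. As in \cite{DGSTW}, it is quoted rather than reproved. It plays no part in our proof of either formula.

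The proof of \ref{it:one} in \cite{DGSTW} first identifies $c_2(G)$ with the degree of a projection of the Cayley--Menger variety. It then factors this projection through a product of such varieties, proves that the factors are dominant, splits the variety of edge lengths as a product, and multiplies degrees. Case \ref{it:two} is imported from \cite{JO}.

We work with the finite set $C(G,p)$ itself and need none of these steps. A count of coordinates shows that automorphisms of $\C$ permute the realisations of a suitable rigid subgraph transitively. This yields an exchange rule (Lemma~\ref{lem:exchange}), which gives \ref{it:one} and reduces the first line of \ref{it:two} to the easy case $s\in E(G)$. A computation with one derivation of $\C$ does the same for the second line (Lemma~\ref{lem:linked}).

Several ingredients come from earlier work. The idea of comparing two graphs through a restriction map common to both is from \cite{DGSTW}, as is the matroid argument that we repeat in Lemma~\ref{lem:basis}. Jackson and Owen \cite{JO} used pinned coordinates, transcendence degrees and field isomorphisms to show that $c_2$ is well defined. The closest relative of the exchange rule is due to Dewar, Nixon and Smith \cite[Theorem~1.2]{DNS}. They show, in every dimension, that the realisation number of a rigid subgraph divides that of the whole graph when all redundant edges lie in the subgraph, and they apply this to subgraph substitution. They also count realisations by splitting them into classes of equal size \cite[Theorem~1.1]{DNS}. Our applications require redundancy to be allowed outside the subgraph too. Finally, the statement of Lemma~\ref{lem:linked} is known. It follows from \cite[Theorem~6.6]{JO}; see also \cite[Theorem~5.5]{GJ} and the general gluing theorem of Garamv\"olgyi \cite{Gar}, which rests on equilibrium stresses. In our proof the derivation takes the place of Connelly's theorem \cite{Con} that the stresses of a generic realisation are shared by all realisations with the same edge lengths.

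\subsection{Examples}

\begin{example}
Let $G$ consist of two disjoint copies of $K_4$ joined by three disjoint edges, and let $e$ be one of these three edges. The maximal rigid subgraphs of $G-e$ are the two copies of $K_4$ and two single edges. We may take $H$ to be a triangular prism with two further vertices of degree two. The prism has realisation number $12$ and each further vertex doubles it \cite{JO}, so $c_2(H)=48$. Our proof passes from $H$ to $G$ by twice exchanging $K_4$ minus an edge, which has realisation number $2$, for $K_4$, which has realisation number $1$. Each exchange halves the count, and $c_2(G)=12$.
\end{example}

\begin{example}
In \ref{it:two}, let $K$ and $L$ both be copies of $K_4-s$. Then $c_2(G)=c_2(G+s)=2$, although $c_2(K)=2$ and $c_2(K+s)=1$. So the exchange rule needs a hypothesis, and the case of two rigid sides needs its own argument.
\end{example}

\subsection{Structure of paper and notation}

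Section~\ref{sec:background} lists the standard facts that we use and shows that $H$ is minimally rigid. Section~\ref{sec:proof} proves the formulas.

Graphs are finite and simple, with at least two vertices. We write $G+s$ for $G$ with the pair $s$ added as an edge, so that $G+s=G$ if $s\in E(G)$. For a subgraph $K$ of $G$ and a realisation $p$ of $G$, the symbols $f_K(p)$ and $C(K,p)$ refer to the restriction of $p$ to $V(K)$. This restriction is generic whenever $p$ is.

\section{Background on rigidity theory}\label{sec:background}

\subsection{Combinatorial rigidity}

The \emph{rank} $r(G)$ is the transcendence degree of $\Q(f_G(p))$ over $\Q$ for generic $p$. Equivalently, it is the rank of the Jacobian of $f_G$ at $p$. The rows of this Jacobian define the \emph{rigidity matroid} on $E(G)$, so $r$ is submodular and, in particular, subadditive. An \emph{infinitesimal flex} of $(G,q)$ is a map $w\colon V(G)\to\C^2$ with $q_{ij}\cdot w_{ij}=0$ for every edge $\{i,j\}$. We use the following classical facts; see \cite{AR,Whi}, and \cite[Section~2]{Gar} for the complex setting.

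\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} We have $r(G)\le 2|V(G)|-3$, with equality if and only if $G$ is rigid. Hence the edges of a rigid graph span every pair of its vertices in the matroid, and a rigid graph is minimally rigid if and only if it contains no circuit.
\item\label{R2} If $G$ is rigid and $q$ is congruent to a generic realisation, then every infinitesimal flex $w$ of $(G,q)$ satisfies $q_{ij}\cdot w_{ij}=0$ for \emph{all} $i,j\in V(G)$. This is the spanning property in \ref{R1}, expressed through the rows of the Jacobian.
\item\label{R3} Two rigid graphs with at least two common vertices have a rigid union.
\item\label{R4} Every circuit is a rigid graph. Indeed, by the theorem of Pollaczek-Geiringer and Laman \cite{PG,Lam}, a circuit on $n$ vertices has $2n-2$ edges, and so has rank $2n-3$.
\end{enumerate}

\begin{lemma}\label{lem:basis}
In the setting of Theorem~\ref{thm:main}\ref{it:one}, $E(H)$ is a basis of the rigidity matroid of $G$. Consequently $H$ is a minimally rigid spanning subgraph of $G$, and $r(G)=1+\sum_{i=1}^m r(H_i)$.
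\end{lemma}

\begin{proof}
The sets $E(G_i)$ partition $E(G-e)$, by \ref{R3} and because a single edge is rigid. Each $E(H_i)$ is a basis of $E(G_i)$, so $E(H)$ spans $E(G)$. Suppose that $H$ contains a circuit. This circuit avoids $e$, since $r(G-e)<r(G)$. By \ref{R4} it lies in some $G_j$, and therefore in $H_j$, which is impossible. So $E(H)$ is a basis, and the other claims follow from \ref{R1} and by counting its elements.
\end{proof}

\subsection{Field theory and rigidity}\label{sec:fields}

We need two textbook facts, both obtained by extending a tuple to a transcendence basis of $\C$ \cite[Chapters V and VIII]{Lang}. A \emph{derivation} of $\C$ is an additive map $\partial\colon\C\to\C$ with $\partial(ab)=a\,\partial b+b\,\partial a$. Automorphisms and derivations are applied to tuples entry by entry.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Let $k$ be a finitely generated subfield of $\C$. If each of the tuples $x,y\in\C^N$ is algebraically independent over $k$, then some automorphism of $\C$ fixes $k$ pointwise and sends $x$ to $y$.
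\item\label{F2} If $x\in\C^N$ is algebraically independent over $\Q$ and $y\in\C^N$ is arbitrary, then some derivation of $\C$ satisfies $\partial x=y$.
\end{enumerate}

An automorphism $\theta$ of $\C$ satisfies $f_G(\theta q)=\theta f_G(q)$ and preserves genericity. It sends orthogonal matrices to orthogonal matrices, so it also preserves congruence. It therefore gives a bijection $C(G,p)\to C(G,\theta p)$. By \ref{F1}, this shows that $c_2(G)$ is independent of $p$. It also shows that the automorphisms fixing $f_G(p)$ permute $C(G,p)$.

To choose representatives of congruence classes we use the following observation.

\begin{enumerate}[label=(P)]
\item\label{P} If $x,y\in\C^2$ and $q_{ab}\cdot q_{ab}=(x-y)\cdot(x-y)\ne0$, then exactly two isometries send $q_a$ to $x$ and $q_b$ to $y$.
\end{enumerate}

Indeed, put $(z_1,z_2)^\perp=(-z_2,z_1)$. The linear part of such an isometry must send the orthogonal basis $q_{ab},\,q_{ab}^\perp$ to $x-y,\,\pm(x-y)^\perp$, and both signs give an orthogonal map.

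\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The plan is to show that all realisations of a suitable rigid subgraph extend to the whole graph in equally many ways. The reason is the following symmetry.

\begin{lemma}\label{lem:transitive}
Let $K$ and $L$ be graphs such that $K$ is rigid and $r(K\cup L)=r(K)+r(L)$. Let $p$ be a generic realisation of $K\cup L$. Then the group $\Gamma$ of automorphisms of $\C$ that fix $f_{K\cup L}(p)$ acts transitively on $C(K,p)$.
\end{lemma}

\begin{proof}
Fix an edge $\{a,b\}$ of $K$. By \ref{P}, each class in $C(K,p)$ has a representative $q$ with $q_a=(0,0)$ and $q_b\in\C\times\{0\}$. Adjoin the remaining $2|V(K)|-3=r(K)$ coordinates of $q$ to the field $k=\Q(f_L(p))$. The new field contains the entries of $f_K(q)=f_K(p)$, so the transcendence degree rises from $r(L)$ to at least $r(K\cup L)=r(K)+r(L)$. These $r(K)$ coordinates are therefore algebraically independent over $k$.

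If $q'$ is such a representative of another class, then \ref{F1} gives an automorphism that fixes $f_L(p)$ and sends $q$ to $q'$. It also fixes $f_K(p)$, because $f_K(q)=f_K(p)=f_K(q')$. Hence it belongs to $\Gamma$.
\end{proof}

When $L$ has no edges, the lemma says that each class contains $\theta p$ for some automorphism $\theta$. Thus
\begin{equation}\label{eq:generic}
  \text{if $K$ is rigid, then every class in $C(K,p)$ contains a generic realisation.}
\end{equation}

We can now prove the exchange rule.

\begin{lemma}\label{lem:exchange}
Let $K$ and $K'$ be rigid graphs on the same vertex set $U$. Let $L$ be a graph such that $K\cup L$ is rigid and $r(K\cup L)=r(K)+r(L)$. Then
\[
  \frac{c_2(K\cup L)}{c_2(K)}=\frac{c_2(K'\cup L)}{c_2(K')}.
\]
\end{lemma}

\begin{proof}
Take $p$ and $\Gamma$ as in Lemma~\ref{lem:transitive}. The restriction map $C(K\cup L,p)\to C(K,p)$ commutes with the action of $\Gamma$, which is transitive on the target. So all its fibres have the same size, namely $c_2(K\cup L)/c_2(K)$. The fibre over the class of $p|_U$ is
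\[
  \{\,q\colon U\cup V(L)\to\C^2 \;:\; f_L(q)=f_L(p),\ q|_U\text{ is congruent to }p|_U\,\}/\text{congruence},
\]
and this set does not depend on the edges of $K$. By \ref{R1}, $K$ and $K'$ have the same span, so the hypotheses also hold for $K'$. The same set therefore has size $c_2(K'\cup L)/c_2(K')$.
\end{proof}

The last lemma treats a 2-cut with two rigid sides, where the ranks do not add.

\begin{lemma}\label{lem:linked}
Let $G=K\cup L$, where $K$ and $L$ are rigid and $V(K)\cap V(L)$ is a pair $s=\{u,v\}$. Then $c_2(G)=c_2(G+s)$.
\end{lemma}

\begin{proof}
Let $p$ be generic and take a class in $C(G,p)$. The graph $G$ is rigid by \ref{R3}, so by \eqref{eq:generic} the squared distance between $u$ and $v$ in this class is non-zero. Write it as $t^2\,p_{uv}\cdot p_{uv}$ with $t\neq0$. It suffices to show that $t^2=1$.

By \ref{P}, the class has a representative $q$ with $q_u=tp_u$ and $q_v=tp_v$. Since $tp-q$ vanishes at $u$ and $v$, \ref{F2} gives a derivation with
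\[
  \partial p_i=tp_i-q_i\quad(i\in V(K)),\qquad
  \partial p_i=0\quad(i\in V(L)).
\]
Every edge $\{i,j\}$ of $G$ satisfies $q_{ij}\cdot q_{ij}=p_{ij}\cdot p_{ij}$. Applying $\partial$ to this equation, we get
\[
  q_{ij}\cdot\partial q_{ij}=p_{ij}\cdot\partial p_{ij}=
  \begin{cases}
    p_{ij}\cdot(tp_{ij}-q_{ij})=q_{ij}\cdot(tq_{ij}-p_{ij}) & \text{if }\{i,j\}\in E(K),\\
    0 & \text{if }\{i,j\}\in E(L).
  \end{cases}
\]
So $\partial q-(tq-p)$ is an infinitesimal flex of $(K,q)$, and $\partial q$ is an infinitesimal flex of $(L,q)$. By \eqref{eq:generic} we may apply \ref{R2} to both flexes at the pair $u,v$. This gives
\[
  0=q_{uv}\cdot\partial q_{uv}=q_{uv}\cdot(tq_{uv}-p_{uv})=t(t^2-1)\,p_{uv}\cdot p_{uv},
\]
and hence $t^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rigid graphs on at most three vertices are the edge and the triangle, and both are globally rigid. So $G$ has at least four vertices, and by the Jackson--Jord\'an theorem it is not redundantly rigid or not 3-connected.

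\medskip\noindent
\emph{Case \ref{it:one}.} The graph $H$ is minimally rigid by Lemma~\ref{lem:basis}. We turn $H$ into $G$ by exchanging $H_j$ for $G_j$, for $j=1,\dots,m$ in turn. Step $j$ takes $H_j\cup L_j$ to $G_j\cup L_j$, where
\[
  L_j=G_1\cup\dots\cup G_{j-1}\cup H_{j+1}\cup\dots\cup H_m\cup\{e\}.
\]
The graph $H_j\cup L_j$ lies between $H$ and $G$, so it is rigid. Since $r(G_i)=r(H_i)$ for all $i$, subadditivity and Lemma~\ref{lem:basis} give
\[
  r(G)=r(H_j\cup L_j)\le r(H_j)+r(L_j)\le 1+\sum_{i=1}^m r(H_i)=r(G).
\]
Equality holds throughout. By Lemma~\ref{lem:exchange}, step $j$ multiplies the realisation number by $c_2(G_j)/c_2(H_j)$, and the formula follows.

\medskip\noindent
\emph{Case \ref{it:two}.} As $G$ is rigid and $|V(K)|+|V(L)|=|V(G)|+2$, we have
\begin{equation}\label{eq:count}
  (2|V(K)|-3)+(2|V(L)|-3)=r(G)+1.
\end{equation}
Submodularity gives $r(K+s)+r(L+s)\ge r(G)+1$, so $K+s$ and $L+s$ are rigid by \ref{R1}.

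Fix a generic realisation $p$ of $G$. For $X\in\{G+s,\,K+s,\,L+s\}$, let $P(X)$ be the set of realisations $q$ of $X$ with $f_X(q)=f_X(p)$, $q_u=p_u$ and $q_v=p_v$. By \eqref{eq:generic}, the members of each class in $C(X,p)$ contain three non-collinear points, so distinct isometries take any one of them to distinct realisations. By \ref{P}, each class therefore has exactly two members in $P(X)$, and $|P(X)|=2c_2(X)$. Restriction is a bijection $P(G+s)\to P(K+s)\times P(L+s)$, and so
\begin{equation}\label{eq:edge}
  c_2(G+s)=2c_2(K+s)\,c_2(L+s).
\end{equation}

If $s\in E(G)$, then \eqref{eq:edge} is the required formula. If $K$ and $L$ are both rigid, the formula follows from \eqref{eq:edge} and Lemma~\ref{lem:linked}. Otherwise we may suppose that $L$ is not rigid. Then \eqref{eq:count} gives
\[
  r(G)\le r(K)+r(L)\le(2|V(K)|-3)+(2|V(L)|-4)=r(G).
\]
Hence $K$ is rigid and $r(G)=r(K)+r(L)$. Lemma~\ref{lem:exchange} with $K'=K+s$, followed by \eqref{eq:edge}, now yields
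\[
  \frac{c_2(G)}{c_2(K)}=\frac{c_2(G+s)}{c_2(K+s)}=2c_2(L+s).\qedhere
\]
\end{proof}

\end{document}
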